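\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\ck}{\mathfrak{c}}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title{Wide cells in a Poisson hyperplane tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kendall's problem asks for the shape of the large cells of a Poisson hyperplane tessellation. Its known solutions identify the limit shape as the extremal body of an isoperimetric inequality. If size is measured by the minimal width, then every body of constant width is extremal, and this approach cannot decide whether a limit shape exists. We prove that it exists and is a ball. This holds in every dimension, for the typical cell and the zero cell, and for every directional distribution which dominates a multiple of the spherical Lebesgue measure. Given that the width is at least $a$, the logarithm of the probability of a fixed small deviation from the ball has exact order $-a^{(d-1)/(d+1)}$. We also find the order of the number of facets and of the second term in the tail of the width. The results extend to the width in smooth norms. They do not follow from symmetry: we exhibit a concave, rotation invariant size functional for which large cells of the isotropic tessellation do not become round.
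\end{abstract}

\section{Introduction}

In the foreword to \cite{SKM}, D.G.\ Kendall recorded a conjecture from the 1940s: in a stationary isotropic Poisson line tessellation, a zero cell of large area should be nearly circular. Miles \cite{Miles} supported it heuristically and Kovalenko \cite{Kov97} proved it. Hug, Reitzner and Schneider \cite{HRS} treated all dimensions and directional distributions, and Hug and Schneider \cite{HS,HStyp} treated general notions of size. At the other end of the scale, Bonnet \cite{Bonnet} showed that in many settings the small cells have a random limit shape.

We are interested in the cells which are large in every direction. Let $\eta$ be a stationary Poisson hyperplane process in $\R^d$, $d\ge2$, with intensity $\gamma$ and directional distribution $\varphi$, and let $Z$ be the typical cell of its tessellation. We study three random variables:
\begin{itemize}
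\item $w(Z)$, the \emph{width} or thickness of $Z$, which is the smallest distance between two parallel hyperplanes enclosing $Z$,
\item $\sk(Z)$, the \emph{shape} of $Z$, a centred and rescaled copy of $Z$,
\item $f(Z)$, the \emph{number of facets} of $Z$.
\end{itemize}
Our questions are the following.
\begin{enumerate}
\item[(Q1)] Given $\{w(Z)\ge a\}$, does $\sk(Z)$ converge to a deterministic body as $a\to\infty$?
\item[(Q1')] If so, how unlikely is a deviation from this body?
\item[(Q2)] How likely is the event $\{w(Z)\geq a\}$, and how many facets does $Z$ have on it?
\end{enumerate}

A convex body $K$ is missed by $\eta$ with probability $e^{-\gamma\Phi(K)}$, where $\Phi(K)$ is the $\varphi$-average of its support function. The principle established in \cite{HS} is that large cells are close to the \emph{extremal bodies}, those which minimize $\Phi$ for a given size. This solves Kendall's problem when the extremal body is essentially unique. For the width, and $\varphi$ of full support, the extremal bodies are all the bodies of constant width. The principle therefore does not distinguish a disc from a Reuleaux triangle, or from a random member of this infinite dimensional family.

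The same obstacle arises when the size is $\Phi$ itself. In that case the shape need not concentrate if $\varphi$ has finite support \cite[Thm.~4]{HS}. For well spread $\varphi$, Bonnet, Calka and Reitzner \cite{BCR} excluded certain very elongated shapes. They also found the order of the second term in the tail of $\Phi(Z)$, as Kovalenko \cite{Kov98} had done for the area in the plane. To our knowledge, (Q1) has not been answered even for the isotropic planar tessellation.

We answer the three questions in every dimension. The following examples illustrate the results.

\begin{ex}[Euclidean width]
Let $\varphi$ be isotropic or, more generally, bounded below by a positive multiple of the spherical Lebesgue measure. Put $N=(\gamma a)^{(d-1)/(d+1)}$. By Theorem~\ref{thm:shape}, for small $\varepsilon>0$ and large $a$,
\[
e^{-CN}\le \P\big(d_H(\sk(Z),B^d)\ge\varepsilon \mid w(Z)\ge a\big)\le e^{-cN}.
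\]
Thus wide cells are round, even in an anisotropic tessellation. By Theorem~\ref{thm:tail} their number of facets is of order $N$, and
\[
e^{-\gamma a/2+cN}\le \P(w(Z)\ge a)\le e^{-\gamma a/2+CN}.
\]
For comparison, $Z$ contains a ball of diameter $a$ with probability $e^{-\gamma a/2}$, see \cite[Thm.~10.4.8]{SW}. So a cell of width at least $a$ is close to such a ball, but very rarely contains one.
\end{ex}

\begin{ex}[Width in a norm]
The theorems also apply to the width in a norm whose unit ball $E$ is of class $C^2$ with positive curvature. The limit shape is then $E$, again for every $\varphi$ as above.
\end{ex}

\begin{ex}[No limit shape]
The width is invariant under rigid motions and concave under Minkowski addition, and the ball is one of its extremal bodies. Theorem~\ref{thm:counter} gives a size functional $\Sigma'$ with the same three properties for which the large cells of the isotropic tessellation do not become round.
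\end{ex}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|}
\hline
size & extremal bodies & limit shape\\ \hline\hline
volume & one, depending on $\varphi$ & this body \cite{HRS}\\ \hline
inradius & balls & ball \cite{HS}\\ \hline
width & all bodies of constant width & ball (Theorem \ref{thm:shape})\\ \hline
\end{tabular}
\caption{Kendall's problem for $\varphi$ as in Example 1.}
\end{table}

The ball is selected by entropy. Remove the hyperplanes whose normals lie in two small antipodal caps, and ask how deeply a new hyperplane can cut the cell without violating the width constraint. In the plane, the depth is proportional to the smaller of the two opposite radii of curvature. These radii have a fixed sum, so the disc leaves the most room. A Pr\'ekopa--Leindler inequality turns this extra room into a constant factor of probability for each of about $N$ caps.

The proof borrows three general ideas. Deducing concentration from a Brunn--Minkowski inequality with a gain goes back to Gromov and Milman \cite{GM}. Collecting a gain from many local modifications is in the spirit of Kesten's pattern theorem \cite{Kesten}. The size of the caps is chosen by the pigeonhole argument behind arithmetic regularity lemmas \cite{GT}. This last step gives no useful value for the constant $c$.

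Section~\ref{sec:prelim} contains the notation and the tools. In Section~\ref{sec:main} we state the main theorems and reduce them to one proposition, which is proved in Sections~\ref{sec:caps} and~\ref{sec:scale}. Section~\ref{sec:counter} treats Example~3.

\section{Preliminaries}\label{sec:prelim}

Convex bodies are compact convex sets with interior points. We write $h(K,\cdot)$ for the support function, $d_H$ for the Hausdorff distance, $B^d$ for the unit ball and $\sigma$ for the spherical Lebesgue measure. Sums of sets are Minkowski sums, and $K-L=K+(-L)$. The Steiner point $\ck(K)$ depends continuously on $K$ and lies in its interior. See \cite{Schneider} for these notions. Throughout, $m=d-1$.

Let $H(u,t)=\{z:\langle z,u\rangle=t\}$ and $H^-(u,t)=\{z:\langle z,u\rangle\le t\}$. The process $\eta$ consists of the hyperplanes $H(u,t)$, where $(u,t)$ runs through a Poisson process on $\S^{d-1}\times(0,\infty)$ with intensity measure $\gamma\dint\varphi(u)\dint t$. Here $\varphi$ is an even probability measure, on which we make the following assumption.
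\begin{itemize}
\item[(H)] $\sigma$-almost every direction has a neighbourhood on which $\varphi$ dominates a positive multiple of $\sigma$.
\end{itemize}
Atoms are allowed, and (H) implies that $\varphi$ has full support. We set
\[
\Phi(K)=\int_{\S^{d-1}}h(K,u)\dint\varphi(u),\qquad \sk(K)=\frac{K-\ck(K)}{\Phi(K)}.
\]
The zero cell is $Z_o=\bigcap_{H\in\eta}H^-$. The typical cell $Z$ is centred at its Steiner point. By Campbell's theorem (see \cite[Sect.~10.4]{SW}), for measurable $F\ge0$,
\begin{equation}\label{eq:zero}
\E F(Z_o)=c_\varphi\gamma^d\,\E\int_Z F(Z-z)\dint z .
\end{equation}

We fix a convex body $E=-E$ whose support function is of class $C^2$ away from the origin, with Hessian of rank $d-1$. We normalize it by $\Phi(E)=1$. Our size functional is half the width relative to $E$,
\[
\Sigma(K)=\min_{u\in\S^{d-1}}\frac{h(K,u)+h(K,-u)}{2h(E,u)} .
\]
For $E=B^d$ this is $w(K)/2$. The family
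\[
\Ac=\{K:\Sigma(K)\ge1\}=\{K: K-K\supset 2E\}
\]
is stable under translations, the reflection $K\mapsto-K$, Minkowski averages and enlargement. For $K\in\Ac$ we have
\begin{equation}\label{eq:slack}
2(\Phi(K)-1)=\int_{\S^{d-1}}\big(h(K,u)+h(K,-u)-2h(E,u)\big)\dint\varphi(u),
\end{equation}
with a nonnegative integrand. So the centred bodies of $\Ac$ with $\Phi=1$ form the compact set
\[
\Wc=\{W: W-W=2E,\ \ck(W)=o\}.
\]
Adding a small smooth odd function to $h(E,\cdot)$ on the sphere shows that $\Wc\ne\{E\}$.

We use the following results of Bonnet, Calka and Reitzner \cite[Thms.~1.1 and 1.4, Sect.~2.2]{BCR}. The last one is part of the complementary theorem.

\begin{thm}\label{thm:BCR}
There is a constant $C$, depending on $\varphi$, such that for $n\ge d+1$ and $t>0$,
\[
\P(f(Z)=n)\le C^n n^{-\frac{2n}{d-1}},\qquad
\P(\Phi(Z)>t)\le\exp\Big(-\gamma t+C(\gamma t)^{\frac{d-1}{d+1}}\Big).
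\]
Given $f(Z)=n$, the variable $\Phi(Z)$ is gamma distributed with shape parameter $n-d$ and rate $\gamma$.
\end{thm}

Our other tool is a Pr\'ekopa--Leindler inequality for Poisson polytopes. A related convexity property of the entropy of point processes appears in \cite{EHJM}. Fix a cube $B_0$ centred at the origin, and put $P(\mathbf u,\mathbf t)=B_0\cap\bigcap_{i=1}^kH^-(u_i,t_i)$. For a Borel set $U\subset\S^{d-1}$, let $Y_U$ be the intersection of $B_0$ with the halfspaces $H^-$, $H\in\eta$, whose normals lie in $U$.

\begin{lem}\label{lem:PL}
Let $F_0,F_1,F_2\ge0$ be bounded measurable functions on convex bodies. Assume that
\[
F_0\big(P(\mathbf u,\mathbf t)\big)\,F_1\big(P(\mathbf u,\mathbf t')\big)\le F_2\big(P(\mathbf u,\tfrac12(\mathbf t+\mathbf t'))\big)^2
\]
for all $k\geq0$, $\mathbf u\in U^k$ and $\mathbf t,\mathbf t'\in(0,\infty)^k$. Then
\[
\E F_0(Y_U)\,\E F_1(Y_U)\le\big(\E F_2(Y_U)\big)^2 .
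\]
\end{lem}

\begin{proof}
Let $B_0\subset T_0B^d$ and $T>T_0$. Let $\xi$ be a Poisson process on $U$ with intensity measure $T\gamma\varphi$. Mark each of its points with two independent heights $t,t'$, uniform in $(0,T)$. The two resulting polytopes $Y,Y'$ are distributed as $Y_U$ and are independent given $\xi$. Put $f_i=\E(F_i(Y)\mid\xi)$. The classical Pr\'ekopa--Leindler inequality \cite[Sect.~7.1]{Schneider} on the cube $(0,T)^k$ gives $\sqrt{f_0f_1}\le f_2$.

With probability at least $1-\gamma T_0^2/T$, no point has both heights below $T_0$. Then $Y$ is determined by the points with $t\le T_0<t'$, and $Y'$ by the points with $t'\le T_0<t$. These two processes are independent. Hence $\operatorname{Var}f_i=\operatorname{Cov}(F_i(Y),F_i(Y'))\to0$ as $T\to\infty$. So $f_i\to\E F_i(Y_U)$ in probability, and the claim follows.
\end{proof}

Positive constants $c,C$ may change from line to line. They never depend on $\gamma$ or $a$.

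\section{Cells with large width}\label{sec:main}

In this section $Z_*$ denotes either $Z$ or $Z_o$, and $N=(\gamma a)^{\frac{d-1}{d+1}}$.

\begin{thm}\label{thm:shape}
Assume {\rm(H)}. For every $\varepsilon>0$ there is $c>0$ such that, for $\gamma a$ large enough,
\[
\P\big(d_H(\sk(Z_*),E)\ge\varepsilon\mid\Sigma(Z_*)\ge a\big)\le e^{-cN}.
\]
If $\varepsilon<\max_{W\in\Wc}d_H(W,E)$, then this probability is also at least $e^{-CN}$.
\end{thm}

\begin{thm}\label{thm:tail}
Assume {\rm(H)}. There are $c,C>0$ such that, for $\gamma a$ large enough,
\[
e^{-\gamma a+cN}\le\P(\Sigma(Z_*)\ge a)\le e^{-\gamma a+CN}
\]
and
\[
\P\big(cN\le f(Z_*)\le CN\mid \Sigma(Z_*)\ge a\big)\ge1-e^{-cN}.
\]
\end{thm}

By scaling, we take $a=1$ and let $\gamma\to\infty$ from now on. We set
\[
\delta=\gamma^{-\frac1{d+1}},\qquad\text{so that}\qquad N=\delta^{-m}=\gamma\delta^2,
\]
and $\Ac_M=\{K\in\Ac:\Phi(K)\le1+M\delta^2\}$. The core of the paper is the following estimate.

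\begin{prop}\label{prop:main}
Let $W\in\Wc\setminus\{E\}$ and $M>0$. There are $\rho,c>0$ such that, for large $\gamma$,
\[
\P\big(Z_o\in\Ac_M,\ d_H(Z_o,W)\le\rho\big)\le e^{-cN}\,\P(Z_o\in\Ac).
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:shape} and \ref{thm:tail}, given Proposition \ref{prop:main}]
The volume of $K$ is at most $C\Phi(K)^d$. By \eqref{eq:zero}, the tail bound of Theorem~\ref{thm:BCR} therefore holds for $Z_o$ and $t\ge1$, up to a factor $C\gamma^d$. This gives $\P(Z_*\in\Ac)\le e^{-\gamma+CN}$. It also allows us to fix $M$ such that, for large $\gamma$,
\begin{equation}\label{eq:M}
\P(\Phi(Z_*)>1+M\delta^2)\le e^{-\gamma-N}.
\end{equation}

Let $W\in\Wc$. The event $\{W\subset Z_o\}$ has probability $e^{-\gamma}$. Conditionally on it, $Z_o\to W$ in probability, because $\varphi$ has full support. With \eqref{eq:zero} and \eqref{eq:M} we get, for every $\rho'>0$ and large $\gamma$,
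\begin{equation}\label{eq:lower}
\P\big(Z\in\Ac_M,\ d_H(Z,W)<\rho'\big)\ge c\gamma^{-d}e^{-\gamma}.
\end{equation}
In particular, $\P(Z_*\notin\Ac_M\mid Z_*\in\Ac)\le e^{-N/2}$. On $\Ac_M$ the volume lies between two positive constants. So for translation invariant Borel sets $\mathcal B\subset\Ac_M$, the quantities $\P(Z_o\in\mathcal B)$ and $\gamma^d\P(Z\in\mathcal B)$ agree up to constant factors. It is thus enough to treat the typical cell. The lower bound in Theorem~\ref{thm:shape} follows at once from \eqref{eq:lower}.

Now let $W\ne E$, and take $\rho'\le\rho/2$ with $2\rho'B^d\subset W$. Restricting the integral in \eqref{eq:zero} to $z\in\rho'B^d$, we deduce from Proposition~\ref{prop:main} that
\begin{equation}\label{eq:upper}
\P\big(Z\in\Ac_M,\ d_H(Z,W)<\rho'\big)\le Ce^{-cN}\P(Z\in\Ac).
\end{equation}
Finitely many of these neighbourhoods cover $\{W\in\Wc:d_H(W,E)\ge\varepsilon\}$. By Blaschke's selection theorem, for large $\gamma$ they cover all centred $K\in\Ac_M$ with $d_H(\sk(K),E)\ge\varepsilon$. This proves Theorem~\ref{thm:shape}.

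Comparing \eqref{eq:lower} with \eqref{eq:upper} gives $\P(Z\in\Ac)\ge e^{-\gamma+c'N}$ for some $c'>0$. Finally, for $n\le\gamma$, Theorem~\ref{thm:BCR} gives
\[
\P(f(Z)=n,\ \Phi(Z)\ge1)\le C^nn^{-\frac{2n}{d-1}}e^{-\gamma}\Big(\frac{e\gamma}n\Big)^n
\le e^{-\gamma}\Big(\frac{C'N}{n}\Big)^{\frac{d+1}{d-1}n},
\]
and $\P(f(Z)>\gamma)\le e^{-\gamma}$. If $c$ is small and $C$ is large, the values $n\notin[cN,CN]$ contribute at most $e^{-\gamma+c'N/2}$ in total. This proves Theorem~\ref{thm:tail}.
\end{proof}

\section{Cutting a cell in small caps}\label{sec:caps}

In this section and the next, $W\in\Wc\setminus\{E\}$ and $M$ are fixed.

\subsection{Small caps: Local coordinates}

The function $g=h(W,\cdot)-h(E,\cdot)$ is odd and not linear. Both $h(E,\cdot)+g$ and $h(E,\cdot)-g$ are convex, so the distributional Hessian of $g$ is locally bounded on $\R^d\setminus\{o\}$. It is therefore nonzero on a set of positive measure. By Alexandrov's theorem, homogeneity and (H), there is $u_0\in\S^{d-1}$ such that $\varphi\ge c\sigma$ near $\pm u_0$, and such that $g$ has a second order Taylor expansion at $u_0$ with nonzero Hessian on $u_0^\perp$.

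For a linear isomorphism $T:\R^m\to u_0^\perp$ and $x\in\R^m$, put
\[
v(x)=u_0+Tx,\qquad h_K^\pm(x)=h(K,\pm v(x)),\qquad q=h_E^+=h_E^- .
\]
After replacing $u_0$ by $-u_0$ if necessary, we can choose $T$ such that
\begin{equation}\label{eq:b}
\nabla^2q(0)=I,\qquad \partial_1^2(h_W^+-q)(0)=5b\quad\text{for some } b\in(0,\tfrac15].
\end{equation}
We set $\tau=b/16$.

Given a \emph{site} $x\in\R^m$ and a radius $r>0$, we rescale the support function to
\[
\psi_K^\pm(y)=r^{-2}\big(h_K^\pm(x+ry)-q(x)-r\langle\nabla q(x),y\rangle\big),\qquad y\in\R^m,
\]
and we write $\hat q=\psi_E^\pm$. Thus $\hat q\ge0$ and $\hat q(0)=0$. For a single point $z$ the functions $\psi_z^\pm$ are affine, and $\psi_K^\pm=\max_{z\in K}\psi_z^\pm$. Every affine function supporting the convex function $\psi_K^\pm$ equals $\psi^\pm_z$ for some $z\in K$. The map $K\mapsto\psi_K^\pm$ commutes with averages, and $\psi_{-K}^\pm=\psi_K^\mp$. A translation of $K$ adds $\pm\ell$ to $\psi_K^\pm$, where $\ell$ can be any affine function. Finally,
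\begin{equation}\label{eq:width}
\psi_K^++\psi_K^-\ge2\hat q\qquad\text{for }K\in\Ac .
\end{equation}

Let $Q(y)=|y|^2/2$, and let $A=\{y:1\le|y|\le2\}$. For a small parameter $\kappa>0$, the \emph{cap} $\Gamma$ of the site is the symmetric set of unit vectors parallel to some $v(x+ry)$ with $|y|<1-\kappa$. We only consider sites at which
\begin{equation}\label{eq:flat}
\|\nabla^2\hat q(y)-I\|\le\kappa\qquad\text{for }|y|\le3 .
\end{equation}
This implies $|\hat q-Q|\le2\kappa$ on $A$.

\subsection{Small caps: The depth of a cut}

The first lemma says that a body which looks like $E$ around the cap can be cut almost down to the level $-1/2$.

\begin{lem}\label{lem:cut}
The following holds if $\kappa$ is small enough in terms of $\tau$ and $d$. Let $X\in\Ac$ be an intersection of halfspaces with normals outside $\Gamma$, and assume that $\psi_X^\pm\le\hat q+\kappa$ on $A$. Then
\[
X^*=\{z\in X:\psi_z^+(0)\le-\tfrac12+\tau\}\in\Ac .
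\]
\end{lem}

\begin{proof}
Suppose that there is a sequence of counterexamples with $\kappa\to0$. All limits below are taken along it. We have $\hat q\to Q$ in $C^1$ on $\{|y|\le3\}$ and, by \eqref{eq:width}, $\psi_X^\pm\to Q$ uniformly on $A$. Consequently, if $z\in X$ attains the maximum $\psi_X^+(y)$ and $y\to y_0$ with $1<|y_0|<2$, then
\begin{equation}\label{eq:tangent}
\psi_z^+\to\langle y_0,\cdot\rangle-Q(y_0).
\end{equation}
In particular, eventually all the maximizers for $|y|=3/2$ belong to $X^*$.

\emph{Step 1: $\min\psi_X^\pm\to1/2$.} By convexity along rays, the minimum is attained at some $y^*$, and $\psi_X^\pm\ge\frac12-o(1)$ on $\{|y|\ge1-\kappa\}$. It remains to see that this set contains a minimizer. Assume $|y^*|<1-\kappa$, and choose $z_\pm\in X$ such that $\psi_{z_\pm}^\pm$ is constant and equal to the minimum. As the complement of $\Gamma$ is compact, the boundary point $z_\pm$ has an outer normal outside $\Gamma$. Its normal cone is convex and contains $\pm v(x+ry^*)$. It therefore contains $\pm v(x+ry)$ for some $|y|=1-\kappa$, and this $y$ is a minimizer too. In either case there is a point $z_+\in X$ with $\psi^+_{z_+}\equiv\min\psi_X^+$.

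\emph{Step 2: distant directions.} Let $u$ be a unit vector outside the convex cone spanned by $\{v(x+ry):|y|\le3/2\}$, and let $z$ maximize $\langle\cdot,u\rangle$ on $X$. We claim that $z\in X^*$. This is clear if $u$ is a negative multiple of $v(x)$. Otherwise $v(x+ry)=\alpha v(x)+\alpha'u$ for some $|y|=3/2$ and $\alpha,\alpha'>0$. Let $z'\in X^*$ be a maximizer for $y$. Then
\[
\alpha\langle z'-z,v(x)\rangle=\langle z'-z,v(x+ry)\rangle+\alpha'\langle z-z',u\rangle\ge0,
\]
which proves the claim. So $h(X^*,u)=h(X,u)$ for all such $u$. Since $X^*\notin\Ac$, there is $y$ with $|y|\le3/2$ and
\begin{equation}\label{eq:fail}
\psi_{X^*}^+(y)+\psi_X^-(y)<2\hat q(y).
\end{equation}
We may assume that $y\to y_0=s\omega$, where $s\ge0$ and $|\omega|=1$. The right side of \eqref{eq:fail} then tends to $s^2$.

\emph{Step 3: the case $s<1$.} Fix $t\in(1,2)$, let $z_1$ attain $\psi_X^+(t\omega)$, and put $z=(1-\tau)z_1+\tau z_+$. By \eqref{eq:tangent},
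\[
\psi_z^+(0)\to-\tfrac12(1-\tau)t^2+\tfrac12\tau<-\tfrac12+\tau ,
\]
so eventually $z\in X^*$. By Step 1, the left side of \eqref{eq:fail} is at least
\[
(1-\tau)(ts-\tfrac12t^2)+\tfrac12\tau+\tfrac12-o(1).
\]
At $t=1$ the main term equals $(1-\tau)s+\tau>s^2$. Taking $t$ close to $1$ gives a contradiction.

\emph{Step 4: the case $s\ge1$.} Let $e\in E$ attain $\psi_E^+(y)$. Since $X\in\Ac$, we can write $2e=z_1-z_2$ with $z_1,z_2\in X$. The affine functions $\psi_{z_1}^+$ and $\psi_{z_2}^-$ are at most $Q+o(1)$ on $A$. Their sum is $2\psi_e^+$, which converges to twice the tangent of $Q$ at $y_0$. So they are bounded on $A$, and they converge along a subsequence. Both limits equal $Q(y_0)$ at $y_0$. Their slopes in the direction $\omega$ are at most $s$ and add up to $2s$, so both slopes equal $s$. Hence $\psi_{z_1}^+(0)\to-s^2/2\le-1/2$, and eventually $z_1\in X^*$. The left side of \eqref{eq:fail} is then at least $2\psi_e^+(y)=2\hat q(y)$, a contradiction.
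\end{proof}

We now fix $\kappa\le b\tau/6$ such that Lemma~\ref{lem:cut} holds. For a symmetric $m\times m$ matrix $S$, put $Q_S(y)=\langle Sy,y\rangle/2$. We say that a body $L$ \emph{fits} $S$ at the site if there is an affine function $\ell$ such that
\[
\psi_L^\pm\le\hat q\pm(\ell+Q_S)+\kappa\qquad\text{on }A .
\]
The second lemma says that averaging two asymmetric bodies cannot produce a cut as deep as the one in Lemma~\ref{lem:cut}.

\begin{lem}\label{lem:nocut}
Let $S_{11}\ge b$. For $i=0,1$, let $L_i$ fit $S$ with the affine function $\ell_i$, and let $K_i\in\Ac$ be contained in $L_i$. Put $\ell=(\ell_0-\ell_1)/2$. Then
\[
\psi^\pm_{(L_0-L_1)/2}\le\hat q\pm\ell+\kappa\ \text{ on }A,
\qquad
\psi^+_{(K_0-K_1)/2}(0)\ge\ell(0)-\tfrac12+3\tau .
\]
\end{lem}

\begin{proof}
The first claim holds because the terms $Q_S$ cancel. By \eqref{eq:width}, the function $\psi^\pm_{K_i}$ is within $3\kappa$ of $Q\pm(\ell_i+Q_S)$ on $A$. Let $e_1$ be the first basis vector. By \eqref{eq:width} and convexity,
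\[
\psi_{K_0}^+(0)\ge-\psi_{K_0}^-(0)\ge-\frac{\psi_{K_0}^-(e_1)+\psi_{K_0}^-(-e_1)}2\ge\ell_0(0)-\frac{1-b}2-3\kappa .
\]
Again by convexity,
\begin{align*}
\psi_{K_1}^-(0)&\ge\frac{(1+b)\psi_{K_1}^-(e_1)-\psi_{K_1}^-((1+b)e_1)}b\\
&\ge-\ell_1(0)-\frac{(1-S_{11})(1+b)}2-\frac{9\kappa}b\ \ge\ -\ell_1(0)-\frac12-\frac{9\kappa}b .
\end{align*}
The average of the two bounds is at least $\ell(0)-\frac12+\frac b4-\frac{6\kappa}b$, and $\frac b4-\frac{6\kappa}b\ge3\tau$.
\end{proof}

\subsection{Small caps: The gain in probability}

Let $\Omega\subset\R^m$ be a small open ball centred at $0$, of radius less than $1$. We choose it such that $\|\nabla^2q-I\|\le\kappa$ on $\Omega$, such that $\varphi\ge c\sigma$ on the directions of $\pm v(\Omega)$, and such that some cube $B_0\supset W+B^d$, centred at the origin, has no facet normal among these directions. We put $\Omega_0=\frac13\Omega$.

By \eqref{eq:b}, there is a smooth probability density $\chi$, supported in $\Omega_0$, with $\int(h_W^+-q)\,\partial_1^2\chi\ge4b$. We fix $\rho\in(0,1)$ such that $2\rho B^d\subset W$ and
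\begin{equation}\label{eq:bias}
\int(h_K^+-q)\,\partial_1^2\chi\ge3b\qquad\text{whenever }d_H(K,W)\le\rho .
\end{equation}

From now on the sites lie in $\Omega_0$, and $r=R\delta$ with $R\ge1$ independent of $\gamma$. So \eqref{eq:flat} holds for large $\gamma$. We give the halfspace $\{z:\psi_z^\pm(y)\le t\}$, and its boundary, the coordinates $(\pm,y,t)$. Since $\gamma r^{d+1}=R^{d+1}$, on the halfspaces with $|y|\le3$ which contain the origin,
\begin{equation}\label{eq:intensity}
\text{the intensity measure of $\eta$ is at least }\ cR^{d+1}\dint y\dint t .
\end{equation}

Consider sites $x_1,\dots,x_J$ at mutual distances at least $4r$, with caps $\Gamma_1,\dots,\Gamma_J$. Let $V$ be the complement in $\S^{d-1}$ of the union of the caps. The directions corresponding to $1-\kappa\le|y|\le3$ at any of the sites belong to $V$. In the notation of Lemma~\ref{lem:PL} we set
\[
L=Y_V,\qquad Y=Y_{\S^{d-1}\setminus V}.
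\]
These polytopes are independent, their laws are invariant under reflection, and $L\cap Y=Z_o\cap B_0$.

\begin{lem}\label{lem:gain}
Assume that $\varphi(\Gamma_j)\le C_0r^m$ for all $j$, and let $S_1,\dots,S_J$ be symmetric matrices with $(S_j)_{11}\ge b$. Let $\Gc$ be the set of bodies between $\rho B^d$ and $B_0$ which fit $S_j$ at $x_j$ for at least $3J/4$ indices $j$. There is $\pi_R>0$, depending only on $R$, $C_0$ and the data fixed above, such that for large $\gamma$,
\[
\P(L\in\Gc,\ L\cap Y\in\Ac)\le(1-\pi_R)^{J/2}\,\P(Z_o\in\Ac).
\]
\end{lem}

\begin{proof}
Put $G(K)=\P(K\cap Y\in\Ac)$. This function is increasing, and $G(-K)=G(K)$. For $L_0,L_1\in\Gc$ define
\[
\hat L=\bigcap_{u\in V}H^-\big(u,h(\tfrac12(L_0-L_1),u)\big),
\]
so that $\rho B^d\subset\frac12(L_0-L_1)\subset\hat L\subset B_0$. We will show that
\begin{equation}\label{eq:inner}
\sqrt{G(L_0)G(L_1)}\le(1-\pi_R)^{J/2}G(\hat L).
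\end{equation}
This suffices. Indeed, if $L_0=P(\mathbf u,\mathbf t)$ and $-L_1=P(\mathbf u,\mathbf t')$ with all $u_i\in V$, then $\hat L\subset P(\mathbf u,\frac12(\mathbf t+\mathbf t'))$. So Lemma~\ref{lem:PL} applies with $U=V$, $F_0=\mathbf 1_{\Gc}G$, $F_1(K)=F_0(-K)$ and $F_2=(1-\pi_R)^{J/2}G$, and it gives the assertion.

To prove \eqref{eq:inner}, we may assume that its left side is positive. Let $J^*$ be the set of indices at which both $L_0$ and $L_1$ fit, so that $|J^*|\ge J/2$. For $j\in J^*$ we use the coordinates of the site $x_j$ and the function $\ell$ of Lemma~\ref{lem:nocut}. Then $\psi^\pm_{\hat L}\le\hat q\pm\ell+\kappa$ on $A$, and hence, by convexity,
\begin{equation}\label{eq:one}
\psi_{\hat L}^\pm(y)\le\pm\ell(y)+1\qquad\text{for }|y|\le1 .
\end{equation}
Let $D_j$ be the event that $\eta$ has a hyperplane in the window
\[
\big\{(+,y,t):\ |y|\le\tau/8,\ \ \tfrac32\tau\le t-\ell(y)+\tfrac12\le2\tau\big\}.
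\]
We use the following fact twice. If a convex function is at most $1$ on the unit ball, and is at most $t\in[-1,1]$ at one of the two points $0$ and $y$ of this ball, then it is at most $t+2|y|$ at the other one. In particular, on $D_j$ we have
\begin{equation}\label{eq:deep}
\psi^+_{\hat L\cap Y}(0)<\ell(0)-\tfrac12+3\tau .
\end{equation}

Let $P_0,P_1$ be bodies such that $K_0=L_0\cap P_0$ and $K_1=L_1\cap(-P_1)$ belong to $\Ac$, and let $P\supset\frac12(P_0+P_1)$. Then $\hat L\cap P\supset\frac12(K_0-K_1)$. So $\hat L\cap P\in\Ac$ and, by Lemma~\ref{lem:nocut}, inequality \eqref{eq:deep} with $P$ in place of $Y$ fails for every $j\in J^*$. Lemma~\ref{lem:PL}, applied to $Y$ and the corresponding indicator functions, gives
\begin{equation}\label{eq:inner2}
\sqrt{G(L_0)G(L_1)}\le\P\big(\hat L\cap Y\in\Ac,\ \text{no $D_j$ with $j\in J^*$ occurs}\big).
\end{equation}

Fix $j\in J^*$ and condition on the $\sigma$-field $\mathcal F_j$ generated by the hyperplanes with normals outside $\Gamma_j$. Let $X$ be the intersection of $\hat L$ with the halfspaces coming from the other caps. We claim that
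\begin{equation}\label{eq:finite}
\P(\hat L\cap Y\in\Ac,\ D_j\mid\mathcal F_j)\ge\pi_R\,\P(\hat L\cap Y\in\Ac\mid\mathcal F_j).
\end{equation}
Both sides vanish unless $X\in\Ac$, which we now assume. Consider the zone
\[
\{(\pm,y,t):\ |y|<1-\kappa,\ |t\mp\ell(y)|\le1\}.
\]
By \eqref{eq:one}, its halfspaces contain the origin as soon as $2r^2<\rho$. By \eqref{eq:width} and \eqref{eq:one}, the event $\hat L\cap Y\in\Ac$ requires that no hyperplane with normal in $\Gamma_j$ lies below the zone.

Suppose that none does, that the zone contains exactly one hyperplane, and that this hyperplane lies in the window. Lemma~\ref{lem:cut}, applied to a translate of $X$, gives a body $X^*\subset X$ in $\Ac$ with $\psi_{X^*}^+(0)\le\ell(0)-\frac12+\tau$. By the fact above, the hyperplane in the window does not cut $X^*$. By \eqref{eq:one}, neither do those above the zone. Hence $\hat L\cap Y\in\Ac$.

The zone has intensity at most $2\gamma r^2\varphi(\Gamma_j)\le2C_0R^{d+1}$, and by \eqref{eq:intensity} the window has intensity at least a constant $c\in(0,1)$. By independence, \eqref{eq:finite} holds with $\pi_R=c\exp(-2C_0R^{d+1})$.

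The events $D_i$, $i\ne j$, belong to $\mathcal F_j$. Applying \eqref{eq:finite} to each $j\in J^*$ in turn, we bound the right side of \eqref{eq:inner2} by $(1-\pi_R)^{|J^*|}G(\hat L)$. This proves \eqref{eq:inner}.
\end{proof}

\section{Choosing the size of the caps}\label{sec:scale}

Lemma~\ref{lem:gain} requires deterministic matrices $S_j$. The curvature of a cell close to $W$ can still oscillate at any scale between $\delta$ and $1$. We will therefore divide these cells into classes with a common approximate curvature, in such a way that the number of classes is small compared with the gain.

For a site $x$ and a radius $r$, we measure the quality of such an approximation by
\[
\err(K,x,r,S)=\min_{\ell\text{ affine}}\ \sum_\pm\int_{|y|\le3}\big|\psi_K^\pm-\hat q\mp(\ell+Q_S)\big|\dint y .
\]
We first show that a small error for $Z_o$ makes the larger polytope $L$ fit.

\begin{lem}\label{lem:pin}
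For every $C_2>0$ there are $\kappa'>0$ and $R_*$ with the following property. Let $R\ge R_*$, let $\gamma$ be large, and let $x_j$ and $L$ be as in Section~\ref{sec:caps}. If $\|S\|\le C_2$, then on the event $\{\err(Z_o,x_j,r,S)\le\kappa'\}$,
\[
\P(L\text{ fits $S$ at }x_j\mid Z_o)\ge19/20 .
\]
\end{lem}

\begin{proof}
Let $\mu^\pm=\hat q\pm(\ell+Q_S)$, with $\ell$ optimal for $Z_o$. Divide $\R^m$ into cubes of side $l$, where $2\sqrt m\,l\le\kappa$ and $4m(2+C_2)l^2\le\kappa$. Keep the cubes contained in the closed $\kappa$-neighbourhood of $A$. With $\kappa'=\kappa l^m/8$, Markov's inequality shows that, for each sign, $\psi^\pm_{Z_o}\le\mu^\pm+\kappa/4$ on at least half of each cube.

By the Mecke formula, given $Z_o$, the hyperplanes which miss $Z_o$ form a Poisson process with the restricted intensity measure. By \eqref{eq:intensity}, the expected number of those with coordinates $(\pm,y,t)$, with $y$ in a given cube and $t\le\mu^\pm(y)+\kappa/2$, is at least $cR^{d+1}\kappa'$. If $R_*$ is large, then with probability at least $19/20$ there is such a hyperplane for every cube and both signs. These hyperplanes have normals in $V$, so their halfspaces contain $L$.

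Every $y\in A$ is a convex combination $\sum\lambda_iy_i$ of the points so obtained in the $2^m$ cubes diagonally adjacent to its own. By convexity and Taylor's formula,
\[
\psi_L^\pm(y)\le\sum\lambda_i\mu^\pm(y_i)+\kappa/2\le\mu^\pm(y)+\kappa .\qedhere
\]
\end{proof}

Let $\Uc=\{K\in\Ac_M:d_H(K,W)\le\rho\}$. For $K\in\Uc$ put
\[
g_K=h_K^+-q,\qquad s_K=h_K^++h_K^--2q\ge0 .
\]
These functions are uniformly bounded and uniformly Lipschitz on $\Omega$. By \eqref{eq:slack},
\begin{equation}\label{eq:sL1}
\int_\Omega s_K\le C\delta^2 .
\end{equation}
Fix a smooth function $\zeta$, compactly supported in $\Omega$ and equal to $1$ on $2\Omega_0$. We regard $F_K=\zeta g_K$ as a function on the torus $(\R/2\pi\mathbb Z)^m$. Its Fourier coefficients $\hat F_K(k)$ are taken with respect to an orthonormal basis.

\begin{lem}\label{lem:energy}
There is $C_1\ge1$ such that, for large $\gamma$ and all $K\in\Uc$,
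\[
\sum_{k\in\mathbb Z^m}\min(|k|,\delta^{-1})^4\,|\hat F_K(k)|^2\le C_1^2 .
\]
\end{lem}

\begin{proof}
Let $\zeta_1\ge0$ be smooth, compactly supported in $\Omega$, and equal to $1$ near the support of $\zeta$. Since $s_K+2q$ is convex, the Laplacian $\Delta s_K$ is a measure bounded below by $-C\dint x$. Integration by parts and \eqref{eq:sL1} give
\[
\int\zeta_1|\nabla s_K|^2=\frac12\int s_K^2\,\Delta\zeta_1-\int\zeta_1s_K\,\Delta s_K\le C\delta^2 .
\]
For $|z|\le\delta$, write $\Box_zF=F(\cdot+z)+F(\cdot-z)-2F$. The last bound implies $\|\zeta\,\Box_zs_K\|_2\le C\delta^2$. We have $g_K=h_K^+-q=s_K-h_K^-+q$, and $h_K^\pm$ are convex. Therefore
\[
-C\delta^2\le\Box_zg_K\le\Box_zs_K+C\delta^2 .
\]
Since $\Box_zF_K=\zeta\,\Box_zg_K+O(\delta^2)$, we obtain $\|\Box_zF_K\|_2\le C\delta^2$. Now apply Parseval's identity and average over $|z|\le\delta$. The average of $(2-2\cos\langle k,z\rangle)^2$ is at least $c\min(\delta|k|,1)^4$, and the lemma follows.
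\end{proof}

In the next lemma, the number of classes used at scale $R_i$ is controlled by the next scale $R_{i+1}$, which may be arbitrarily larger.

\begin{lem}\label{lem:reg}
Let $\theta\in(0,1)$ and $i_0=\lceil2C_1^2/\theta^2\rceil$. Let $R_0=1$ and $R_{i+1}\ge R_i/\theta$ for $0\le i\le i_0$. For large $\gamma$ there are sets $\Nc_1,\dots,\Nc_{i_0}$ of real trigonometric polynomials $p$ with $\|\nabla^2p\|_2\le C_1$ such that
\[
\ln|\Nc_i|\le C\ln(3C_1/\theta)\,R_{i+1}^{-m}N,
\]
and such that for every $K\in\Uc$ there are $i$ and $p\in\Nc_i$ with
\begin{equation}\label{eq:class}
\int_{\Omega_0}\err\big(K,x,R_i\delta,\nabla^2p(x)\big)\dint x\le C\theta,\qquad
\int\chi\,\partial_1^2p\ge3b-C\theta .
\end{equation}
Here $C$ depends neither on $\theta$ nor on the $R_i$.
\end{lem}

\begin{proof}
The real trigonometric polynomials with frequencies $0<|k|\le(R_{i+1}\delta)^{-1}$ form a space of dimension at most $CR_{i+1}^{-m}N$. We equip it with the norm $\|\nabla^2p\|_2=(\sum|k|^4|\hat p(k)|^2)^{1/2}$. Let $\Nc_i$ be a maximal $\theta$-separated subset of the ball of radius $C_1$. Comparing volumes gives the bound on $|\Nc_i|$.

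Let $K\in\Uc$. Each frequency belongs to at most two of the bands
\[
(R_{i+1}\delta)^{-1}<|k|\le(R_{i-1}\delta)^{-1},\qquad 1\le i\le i_0 .
\]
So one band contributes at most $\theta^2$ to the sum in Lemma~\ref{lem:energy}. Fix its index $i$ and put $r=R_i\delta$. Choose $p\in\Nc_i$ within distance $\theta$ of the nonconstant part of $F_K$ below the band. Let $F''$ be the part above the band, and write $F_K=p+F'+F''$. Then
\[
r\|\nabla^3p\|_2\le C_1\theta,\qquad\|\nabla^2F'\|_2\le2\theta,\qquad\|F''\|_2\le C_1(R_{i-1}\delta)^2\le C_1\theta r^2 .
\]
Let $r^2\ell_x(y)$ be the first order Taylor polynomial of $y\mapsto(p+F')(x+ry)$ at $0$. For $|y|\le3$, Taylor's formula with integral remainder shows that the function
\[
x\mapsto r^{-2}F_K(x+ry)-\ell_x(y)-Q_{\nabla^2p(x)}(y)
\]
has $L^2$ norm at most $C\theta$. At a site $x\in\Omega_0$ we have, for $|y|\le3$ and large $\gamma$,
\[
(\psi_K^+-\hat q)(y)=r^{-2}F_K(x+ry),\qquad(\psi_K^--\hat q)(y)=r^{-2}(s_K-F_K)(x+ry).
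\]
By \eqref{eq:sL1}, $r^{-2}\int_\Omega s_K\le CR_i^{-2}\le C\theta$. Integrating over $x$ and $y$ gives the first inequality in \eqref{eq:class}. The second one follows from \eqref{eq:bias} and
\[
\int\chi\,\partial_1^2p=\int g_K\,\partial_1^2\chi-\int\chi\,\partial_1^2F'-\int F''\,\partial_1^2\chi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We first fix the constants. Suppose that $\|\nabla^2p\|_2\le C_1$ and $\int\chi\,\partial_1^2p\ge2b$. By the Cauchy--Schwarz inequality, the set $\{x\in\Omega_0:\partial_1^2p(x)\ge b\}$ has measure at least $3\beta:=(b/(C_1\|\chi\|_\infty))^2$. With $C_2=C_1/\sqrt\beta$, the set
\[
\Lambda_p=\{x\in\Omega_0:\partial_1^2p(x)\ge b,\ \|\nabla^2p(x)\|\le C_2\}
\]
therefore has measure at least $2\beta$. Take $\kappa'$ and $R_*$ from Lemma~\ref{lem:pin}. Choose $\theta$ so small that $C\theta\le\min(b,\beta\kappa'/20)$ in \eqref{eq:class}. The scales $R_i$ will be specified at the end, with $R_1\ge R_*$.

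Let $\Uc_{i,p}$ be the set of $K\in\Uc$ satisfying \eqref{eq:class}. Assume that $\P(Z_o\in\Uc_{i,p})>0$, let $\P'$ be the conditional probability given this event, and put $r=R_i\delta$. By Fubini's theorem and Markov's inequality, the points $x\in\Lambda_p$ with
\[
\P'\big(\err(Z_o,x,r,\nabla^2p(x))>\kappa'\big)\le1/20
\]
form a set of measure at least $\beta$. A maximal $4r$-separated subset of it has at least $2c_0r^{-m}$ points, where $c_0>0$ depends only on $\beta$ and $d$. Their caps are disjoint, so at least half of the caps have $\varphi$-measure at most $r^m/c_0$. We take the corresponding points as the sites $x_1,\dots,x_J$, and we put $S_j=\nabla^2p(x_j)$ and $C_0=1/c_0$. These choices are deterministic, and $J\ge c_0R_i^{-m}N$.

By Lemma~\ref{lem:pin}, $L$ fails to fit $S_j$ at $x_j$ with $\P'$-probability at most $1/10$. Under $\P'$ we also have $\rho B^d\subset Z_o\subset B_0$, so that $L\cap Y=Z_o\in\Ac$. By Markov's inequality, $\P'(L\in\Gc)\ge1/2$. Lemma~\ref{lem:gain} now gives
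\[
\P(Z_o\in\Uc_{i,p})\le2e^{-2c_iN}\,\P(Z_o\in\Ac),\qquad\text{where } c_i=\tfrac14c_0R_i^{-m}\pi_{R_i}.
\]

The constant $c_i$ does not depend on $R_{i+1}$. We can therefore choose the scales successively, independently of $\gamma$, such that $\ln|\Nc_i|\le c_iN$ for $1\le i\le i_0$. Summing over $i$ and $p$ gives
\[
\P(Z_o\in\Uc)\le2\sum_{i=1}^{i_0}e^{-c_iN}\,\P(Z_o\in\Ac),
\]
which proves the proposition.
\end{proof}

\section{A size functional without limit shape}\label{sec:counter}

The proof above uses that a body of constant width can be deformed inside an arbitrarily small cap. We now show that the conclusion can fail for an equally symmetric family of extremal bodies which lacks this freedom.

Let $\|\cdot\|$ be the $L^2$ norm on the space of spherical harmonics of degree $3$. Choose $\varepsilon_0>0$ such that, for $\|p\|\le\varepsilon_0$, we have $|p|\le1/4$ and $1+p$ is the support function of a convex body $W_p$. Let $\Sigma'(K)$ be the largest $t$ such that $K$ contains a translate of $tW_p$ for some $\|p\|\le\varepsilon_0$. This functional is continuous, increasing, homogeneous of degree $1$, invariant under rigid motions and concave under Minkowski addition. In the isotropic case $\Sigma'\le\Phi$, with equality for balls.

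\begin{thm}\label{thm:counter}
Let $\eta$ be isotropic. Conditionally on $\{\Sigma'(Z_o)\ge a\}$, the shape $\sk(Z_o)$ does not converge in probability to a deterministic body as $a\to\infty$.
\end{thm}

\begin{proof}
Again we take $a=1$ and let $\gamma\to\infty$. Suppose that there is such a limit. By isotropy it is $B^d$. Since $\P(\Sigma'(Z_o)\ge1)\ge e^{-\gamma}$, inequality \eqref{eq:M} shows that, in conditional probability, $\Phi(Z_o)\to1$ and hence $Z_o-\ck(Z_o)\to B^d$. By \eqref{eq:zero}, the origin is uniformly distributed in the cell. So the event
\[
D=\{Z_o\supset W_p+z\ \text{ for some }\|p\|\le\varepsilon_0/4,\ |z|\le1/4\}
\]
has conditional probability bounded away from $0$.

Fix $p_0$ with $\|p_0\|=\varepsilon_0/2$, and define $D'$ in the same way with $W_{p+p_0}$ in place of $W_p$. The map $(u,t)\mapsto(u,t+p_0(u))$ sends the Poisson process on $\{t\ge1/2\}$ to the Poisson process on $\{t\ge1/2+p_0(u)\}$. The two complementary regions are empty with the same probability, because $\int p_0\dint\sigma=0$. The first one is empty on $D$ and the second one on $D'$. Hence $\P(D')=\P(D)$.

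On $D'$ we have $\Sigma'(Z_o)\ge1$, and $Z_o$ contains a translate of some $W_p$ with $\varepsilon_0/4\le\|p\|\le\varepsilon_0$. No such translate is contained in $B^d$, since $\Phi(W_p)=1$. By compactness, $Z_o-\ck(Z_o)$ stays at a fixed positive distance from $B^d$ on $D'$. This contradicts the convergence.
\end{proof}

\end{document}
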